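\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\E}{\mathbb{E}}
\def\endpf{\hfill$\blacksquare$\bigskip}

\begin{document}
\title{A short proof of an asymptotically optimal bound for packing $4$-cycles
in bipartite Eulerian tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof that an Eulerian orientation of $K_{m,n}$ always has
$\frac14mn(1-o(1))$ arc-disjoint directed $4$-cycles. This contains a theorem of Yuster,
in which the constant is $\frac{1}{4+\sqrt8}$, and proves a conjecture of Brualdi and Shen
asymptotically. The only tools are expectation and variance. The argument also gives asymptotically
optimal bounds for packing $4$-cycles in regular tournaments and for the distance between antipodal
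vertices of an interchange graph.
\end{abstract}

\section{Introduction}
Throughout, digraphs are finite and any two vertices are joined by at most one arc.
Orientations of $K_n$ are called {\em tournaments}, and orientations of $K_{m,n}$ are called
{\em bipartite tournaments}. An orientation is {\em Eulerian} if indegree equals outdegree at every
vertex; a tournament with this property is also called {\em regular}. We write $C_4$ for the
directed $4$-cycle and $\nu(G)$ for the largest number of arc-disjoint copies of $C_4$ in $G$.

Let $G$ be an Eulerian orientation of $K_{m,n}$. Counting arcs gives $\nu(G)\le mn/4$, and Brualdi
and Shen \cite{BrSh} conjectured that equality always holds. A Tur\'an-type theorem of Shen and Yuster
\cite{ShYu} yields $\nu(G)\ge mn/12$. Yuster \cite{Yu} then proved that
\begin{equation}
\label{e1}
\nu(G)\ge \frac{1}{4+\sqrt8}\,mn(1-o(1)) \qquad \mbox{as } \min\{m,n\}\to\infty .
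\end{equation}
His proof establishes two lower bounds for the total number of copies of $C_4$, optimizes between them,
and extracts a packing by means of Kahn's deep theorem on edge-coloring hypergraphs with small
co-degrees \cite{Ka}. We know of no later improvement or simplification.
Our proof of (\ref{e1}) does not count $4$-cycles and uses no hypergraph theorem, nor any substitute for
one. It also raises the constant from about $0.146$ to the best possible value.
\begin{theo}
\label{t1}
If $m\le n$ and $G$ is an Eulerian orientation of $K_{m,n}$, then
$\nu(G)\ge\frac14mn(1-10m^{-1/4})$.
\end{theo}
So the Brualdi--Shen conjecture holds asymptotically. Its exact form is not settled here.

Theorem \ref{t1} has a consequence for {\em interchange graphs} (see \cite{Br}). The vertices of such a graph
are the $m\times n$ $\{0,1\}$-matrices with prescribed row and column sums. Two of them are adjacent if
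they differ only in a $2\times2$ submatrix, which is
$\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ in one and
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ in the other.
Given two vertices $P$ and $Q$, form an Eulerian bipartite digraph $G$ with an arc from row $i$ to
column $j$ when $P_{ij}>Q_{ij}$, and the reverse arc when $P_{ij}<Q_{ij}$.
By a theorem of Walkup \cite{Wa}, their distance is $i(P,Q)=e/2-q$, where $e$ is the number of arcs
of $G$ and $q$ is the largest number of directed cycles into which these arcs can be partitioned.
Here $q\le e/4$ as $G$ is bipartite, and $q\ge\nu(G)$ because the arcs left over by a $C_4$-packing
form an Eulerian digraph, and hence split into cycles.
If $P$ and $Q$ are {\em antipodal}, meaning that they differ in every entry, then $e=mn$ and
Theorem \ref{t1} applies. This deduction, taken from \cite{Yu}, gave an upper bound of about $0.354mn$
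there. It now gives the correct asymptotic value.
\begin{coro}
\label{c1}
If $P$ and $Q$ are antipodal vertices in an interchange graph of $m\times n$ matrices, $m\le n$, then
$$
\frac14mn\le i(P,Q)\le\frac14mn(1+10m^{-1/4}).
$$
\end{coro}

Yuster \cite{Yu} also showed that $\nu(T)\ge\frac{1}{8+\sqrt{32}}n^2(1-o(1))$ for every regular
tournament $T$ of order $n$. Here too our method covers almost all of the arcs.
\begin{theo}
\label{t2}
If $T$ is a regular tournament of order $n$, then $\nu(T)\ge\frac18n^2(1-28n^{-1/4})$.
\end{theo}

Two ingredients of our proofs already occur in \cite{Yu}. One is that two vertices in the same class of a
bipartite Eulerian tournament are joined by equally many directed $2$-paths in each direction, which is
used there to count cycles. The other is a random partition into parts of square-root size, which is used
there to pass to regular tournaments. Viewing a $4$-cycle as two $2$-paths with common ends, and pairing
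the entering and leaving arcs at a vertex, are standard devices.

Section 2 is devoted to Theorem \ref{t1}, and Section 3 derives Theorem \ref{t2} from the same two lemmas.

\section{Proof of Theorem \ref{t1}}
Every vertex of one class will pair its entering and leaving arcs at random, creating arc-disjoint
$2$-paths. If the other class is much smaller, then two of its vertices typically receive nearly the same
number of these paths in each direction, so almost all the paths combine into $4$-cycles.
The first lemma makes this precise. For a vertex $v$ and a set of vertices $S$, define the {\em imbalance}
$$
b(v,S)=\bigl|\,|N^+(v)\cap S|-|N^-(v)\cap S|\,\bigr|,
$$
where $N^+(v)$ and $N^-(v)$ are the sets of out-neighbors and in-neighbors of $v$.

\begin{lemma}
\label{l21}
Let $H$ be any bipartite tournament with vertex classes $A$ and $S$, where $|A|=m$ and $|S|=k\ge1$. Then
$$
\nu(H)\ge\frac{mk}{4}-\frac12\sum_{a\in A}b(a,S)-\frac12\sum_{x\in S}b(x,A)-k\sqrt{mk}.
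$$
\end{lemma}
{\bf Proof:}\,
Let $p_a$ and $q_a$ be the indegree and outdegree of $a\in A$, so that $p_a+q_a=k$. Independently for each
$a\in A$, choose a uniformly random matching of size $\min\{p_a,q_a\}=(k-b(a,S))/2$ between the arcs
entering $a$ and the arcs leaving $a$. Each matched pair is a path $x\to a\to y$, which we call
{\em selected}. The selected paths are arc-disjoint. By symmetry, a given path $x\to a\to y$ is selected
with probability $1/\max\{p_a,q_a\}\le2/k$.

For distinct $x,y\in S$, let $d_{xy}$ be the number of directed $2$-paths from $x$ to $y$, and let $X_{xy}$
be the number of them that are selected. A $2$-path from $x$ to $y$ and a $2$-path from $y$ to $x$ always
form a $C_4$. So, with sums over unordered pairs in $S$, every outcome satisfies
\begin{equation}
\label{e2}
\nu(H)\ge\sum_{\{x,y\}}\min\{X_{xy},X_{yx}\}
=\sum_{a\in A}\frac{k-b(a,S)}{2}-\sum_{\{x,y\}}\max\{X_{xy},X_{yx}\}.
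\end{equation}

We bound the expectation of the last sum. As $X_{xy}$ is a sum of $d_{xy}$ independent indicators,
${\rm Var}\,X_{xy}\le\E X_{xy}\le2d_{xy}/k$, and hence $\E|X_{xy}-\E X_{xy}|\le\sqrt{2d_{xy}/k}$.
The larger of two random variables is at most the larger mean plus both absolute deviations.
Using $d_{xy}+d_{yx}\le m$, we get
\begin{align*}
\E\max\{X_{xy},X_{yx}\}
&\le\frac2k\max\{d_{xy},d_{yx}\}+\sqrt{2d_{xy}/k}+\sqrt{2d_{yx}/k}\\
&\le\frac{d_{xy}+d_{yx}}{k}+\frac{|d_{xy}-d_{yx}|}{k}+2\sqrt{m/k}.
\end{align*}
Counting $2$-paths by their middle vertex shows that
$\sum_{\{x,y\}}(d_{xy}+d_{yx})=\sum_{a\in A}p_aq_a\le mk^2/4$.
Moreover $d_{xy}=|N^+(x)\setminus N^+(y)|$, and $|N^+(x)|$ differs from $m/2$ by $b(x,A)/2$, so
$$
|d_{xy}-d_{yx}|=\bigl|\,|N^+(x)|-|N^+(y)|\,\bigr|\le\frac{b(x,A)+b(y,A)}{2}.
$$
There are fewer than $k^2/2$ pairs, and each $x\in S$ lies in fewer than $k$ of them. Therefore
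$$
\E\sum_{\{x,y\}}\max\{X_{xy},X_{yx}\}\le\frac{mk}{4}+\frac12\sum_{x\in S}b(x,A)+k\sqrt{mk},
$$
and the lemma follows by taking expectations in (\ref{e2}).
\endpf

To make one class small we shall cut it into random parts. The following standard estimate shows that this
creates little imbalance.
\begin{lemma}
\label{l22}
Suppose that half of the vertices of a set $U$ are out-neighbors of $v$ and the other half are in-neighbors
of $v$. If $S$ is a uniformly random $k$-subset of $U$, then $\E\,b(v,S)\le\sqrt k$.
\end{lemma}
{\bf Proof:}\,
Draw the elements of $S$ one at a time. Put $\xi_i=1$ if the $i$th element is an out-neighbor of $v$,
and $\xi_i=-1$ otherwise. For $i\ne j$ we have $\E[\xi_i\xi_j]=-1/(|U|-1)<0$. Thus
$(\E\,b(v,S))^2\le\E[(\xi_1+\cdots+\xi_k)^2]\le k$.
\endpf

\noindent
{\bf Completing the proof of Theorem \ref{t1}.}
Let $A$ and $B$ be the classes of $G$, of sizes $m$ and $n$ respectively. Write $n=k_1+\cdots+k_t$ with
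integers $\sqrt m\le k_i\le4\sqrt m$ (take as many summands $\lceil\sqrt m\,\rceil$ as possible and add the
remainder to one of them). Partition $B$ uniformly at random into sets $S_1,\ldots,S_t$ of these sizes, and
let $H_i$ be the subgraph induced by $A\cup S_i$. As $G$ is Eulerian, $b(x,A)=0$ for all $x\in B$, and
Lemma \ref{l22} gives $\E\,b(a,S_i)\le\sqrt{k_i}$ for all $a\in A$. By Lemma \ref{l21},
$$
\E\,\nu(H_i)\ge\frac{mk_i}{4}\left(1-\frac{2}{\sqrt{k_i}}-4\sqrt{\frac{k_i}{m}}\right)
\ge\frac{mk_i}{4}\bigl(1-10m^{-1/4}\bigr).
$$
The $H_i$ are arc-disjoint, so $\nu(G)\ge\sum_i\E\,\nu(H_i)\ge\frac14mn(1-10m^{-1/4})$.
\endpf

\section{Proof of Theorem \ref{t2}}
Lemma \ref{l21} does not require $H$ to be Eulerian, so it can be applied directly to bipartite subgraphs
of $T$. Write $n=k_1+\cdots+k_t$ with integers $\sqrt n\le k_i\le4\sqrt n$, and partition the vertex set $V$
of $T$ uniformly at random into sets $S_1,\ldots,S_t$ of these sizes. For $2\le i\le t$ put
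$A_i=S_1\cup\cdots\cup S_{i-1}$ and $m_i=|A_i|$, and let $H_i$ be the bipartite tournament formed by the
arcs between $A_i$ and $S_i$. The $H_i$ are arc-disjoint, and their total number of arcs is
$$
\sum_{i=2}^tm_ik_i=\frac12\Bigl(n^2-\sum_{i=1}^tk_i^2\Bigr)\ge\frac{n^2}{2}-2n^{3/2}.
$$

Fix a vertex $v$. Conditioned on $v\in A_i$, the set $S_i$ is a uniformly random $k_i$-subset of
$V\setminus\{v\}$. Conditioned on $v\in S_i$, the set $A_i$ is a uniformly random $m_i$-subset of
$V\setminus\{v\}$. Since $T$ is regular, Lemma \ref{l22} applies in both cases, and summing over $v$ gives
$$
\E\sum_{a\in A_i}b(a,S_i)\le m_i\sqrt{k_i},\qquad \E\sum_{x\in S_i}b(x,A_i)\le k_i\sqrt{m_i}.
$$
Lemma \ref{l21}, together with $m_i\le n$ and $\sqrt n\le k_i\le4\sqrt n$, now yields
$$
\E\,\nu(H_i)\ge\frac{m_ik_i}{4}-k_i\left(\frac{m_i}{2\sqrt{k_i}}+\frac{\sqrt{m_i}}{2}+\sqrt{m_ik_i}\right)
\ge\frac{m_ik_i}{4}-3k_in^{3/4}.
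$$
Adding these inequalities, we conclude that
$$
\nu(T)\ge\frac{n^2}{8}-\frac12n^{3/2}-3n^{7/4}\ge\frac{n^2}{8}\bigl(1-28n^{-1/4}\bigr).
$$
\endpf

\end{document}
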